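\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\NN{\mathcal N}
\newcommand\qq{\mathfrak q}
\newcommand\one{\mathbf 1}
\newcommand\nn{\mathbf n}
\newcommand\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}

\title[Divergence of relativistic hydrodynamic expansions]{Divergence of the hydrodynamic expansion for the relativistic Boltzmann operator without spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the power series, in the wave number, of the five hydrodynamic dispersion relations of the linearized relativistic Boltzmann equation, for classical or quantum particles of any mass. These series are known to converge when the collision operator has a spectral gap. We prove the converse for a class of monotone cross-sections: if the cross-section tends to zero at high energy, all five series diverge. When the collision frequency behaves like $\gamma|p|^{-\alpha}$, the coefficients of a mode of speed $c$ satisfy $\limsup|a_n/\Gamma(1+\alpha n)|^{1/n}=(1+|c|)/\gamma$. This covers the kinetic theory of the massless $\phi^4$ field with Bose statistics. The proof compares eigenvalues with eigenfunctions, then reads the perturbative recursion backwards in weighted spaces.
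\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

Consider a gas of identical particles of mass $m\ge0$. A particle of momentum $p\in\R^3$ has energy $E=\sqrt{m^2+|p|^2}$ and velocity $v=p/E$. The density $f(t,y,p)$ solves the \emph{relativistic Boltzmann equation}
\[
\partial_tf+v\cdot\nabla_yf=\int B\Big[f'f'_*(1+\qq f)(1+\qq f_*)-ff_*(1+\qq f')(1+\qq f'_*)\Big]
\frac{\delta^4\,dp_*dp'dp'_*}{EE_*E'E'_*}.
\]
Here
\begin{itemize}
\item $\qq=0$, $1$ or $-1$ for classical particles, bosons or fermions,
\item $\delta^4$ imposes $p+p_*=p'+p'_*$ and $E+E_*=E'+E'_*$,
\item $B=B(s,\vartheta)=B(s,\pi-\vartheta)$, where $s=(E+E_*)^2-|p+p_*|^2$ and $\vartheta$ is the scattering angle in the centre of momentum frame.
\end{itemize}
The differential cross-section is a constant times $B/s$. We assume that
\begin{equation}\tag{H1}
\psi(\vartheta)\,s\sigma(s)\le B(s,\vartheta)\le C\,s\sigma(s),
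\end{equation}
where $\psi>0$ almost everywhere, $\sigma>0$ is nonincreasing on $(0,\infty)$, and $s^b\sigma(s)$ is nondecreasing for some $b\ge1$. If $m=0$, we require $b=1$.

\subsubsection{Equilibria}
We take the temperature equal to one and set
\[
F=(\zeta^{-1}e^{E}-\qq)^{-1},\qquad h=1+\qq F,\qquad \mu=Fh,
\]
where the fugacity $\zeta>0$ satisfies one of the two conditions
\begin{equation}\tag{H2}
\begin{cases}
\qq\zeta e^{-m}<1&\text{(regular case)},\\
m=0,\ \qq=\zeta=1,\ \inf s\sigma(s)>0&\text{(critical case)}.
\end{cases}
\end{equation}
The critical case describes massless bosons at zero chemical potential. The measure
\[
d\Sigma=B\,FF_*h'h'_*\,\frac{\delta^4\,dp\,dp_*dp'dp'_*}{EE_*E'E'_*}=:\mu(p)\,dp\;d\pi_p
\]
is invariant under the exchange of the two incoming particles, of the two outgoing ones, and of the two pairs. Writing $f=F+\mu g$ and linearizing gives $\partial_tg+v\cdot\nabla_yg=-Lg$, where
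\[
Lg(p)=\int\Delta g\,d\pi_p,\qquad \Delta g=g+g_*-g'-g'_*.
\]
In $L^2(\mu\,dp)$ this operator is understood through its form
\[
D(g_1,g_2)=\frac14\int\Delta g_1\,\Delta g_2\,d\Sigma,\qquad D(g)=D(g,g).
\]
Its null space is $\NN=\operatorname{Span}(1,E,p_1,p_2,p_3)$, and $\Pi$ denotes the orthogonal projector onto $\NN$. We say that $L$ has a \emph{spectral gap} if $D(g)\ge C^{-1}\|g\|^2$ for all $g\perp\NN$. The \emph{collision frequency} $\nu(p)$ is the total mass of $\pi_p$.

\subsubsection{Hydrodynamic expansions}
Let $V$ be the multiplication by $v_1$. A plane wave $e^{\lambda t+iky_1}e(p)$ solves the linearized equation when
\begin{equation}\label{eq:eig}
(L+\lambda-zV)e=0,\qquad z=-ik.
\end{equation}
The operator $\Pi V$ on $\NN$ has two shear eigenvectors $p_2,p_3$, with eigenvalue $0$. On $\operatorname{Span}(1,E,p_1)$ it reverses the parity in $p_1$ and maps $E$ to $p_1$. It therefore has three simple eigenvalues there: $0$ (the diffusive mode) and $\pm c_s$ (the sound modes). If $m=0$, then $c_s=1/\sqrt3$.

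Fix one of these five eigenvectors $e_0$, with $\|e_0\|=1$, and call $c$ its eigenvalue. The corresponding \emph{hydrodynamic series} is the formal solution
\begin{equation}\label{eq:series}
\lambda(z)=cz+\sum_{n\ge2}a_nz^n,\qquad e(z)=e_0+\sum_{n\ge1}e_nz^n
\end{equation}
of \eqref{eq:eig} in which each $e_n$ is orthogonal to $e_0$ and has the same parities in $p_2$ and $p_3$. This is the dispersion relation given by the linear Chapman--Enskog, or gradient, expansion: $a_2$ is the Navier--Stokes damping coefficient, $a_3$ is a Burnett coefficient, and so on. If $L$ has a spectral gap, $\lambda(z)$ is the Taylor series of an isolated eigenvalue.

\subsection{Statement of the main results}

\begin{theo}\label{thm:1}
Assume \textup{(H1)} and \textup{(H2)}. The five hydrodynamic series are well defined to all orders, and the following holds.

\smallskip\noindent\textup{\textbf{(1) Criterion for convergence.}} These statements are equivalent:
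\begin{itemize}
\item[(a)] $L$ has a spectral gap;
\item[(b)] $\sigma(s)$ does not tend to $0$ as $s\to\infty$;
\item[(c)] all five series $\lambda(z)$ have a positive radius of convergence;
\item[(d)] one of them has a positive radius of convergence.
\end{itemize}

\smallskip\noindent\textup{\textbf{(2) Rate of divergence.}} If $\sigma(s)\to0$, then for each of the five modes
\[
0<\limsup_{n\to\infty}\ \sigma(n)\,|a_n|^{1/n}<\infty.
\]
\end{theo}

\begin{theo}\label{thm:2}
Assume in addition that, for some $\alpha,\gamma>0$,
\begin{equation}\tag{P}
|p|^\alpha\nu(p)\longrightarrow\gamma\quad\text{as }|p|\to\infty.
\end{equation}
Then for each of the five modes
\[
\limsup_{n\to\infty}\left|\frac{a_n}{\Gamma(1+\alpha n)}\right|^{1/n}=\frac{1+|c|}{\gamma}.
\]
In particular, \textup{(P)} holds when $B$ is constant, with $\alpha=1$ and $\gamma=2\pi B\int F\,dp/E$.
\end{theo}

\begin{rems}\leavevmode
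\begin{itemize}
\item A massless scalar field with interaction $\lambda_4\phi^4/4!$ corresponds to the critical case with $B=\lambda_4^2/(32(2\pi)^5)$. Since $\int F\,dp/E=2\pi^3/3$, we get $\gamma=\lambda_4^2/(768\pi)$. Restoring the temperature $T$, Theorem~\ref{thm:2} reads
\[
\limsup_{n\to\infty}\Big|\frac{a_n}{n!}\Big|^{1/n}=\frac{768\pi}{\lambda_4^2T}\times
\begin{cases}1&\text{for shear and diffusion},\\ 1+1/\sqrt3&\text{for sound}.\end{cases}
\]
\item Hypothesis (H1) allows $\sigma=s^{-\alpha}$ with $0\le\alpha\le1$, and with any $\alpha\ge0$ if $m>0$. It also allows arbitrarily slow decay, for instance $\sigma=1/\log(e+s)$.
\item We do not treat number-changing processes, or forward peaks that sharpen with the energy as in screened gauge theories. The numerical results of \cite{SS} indicate that pure glue QCD has a gap.
\end{itemize}
\end{rems}

\subsection{Method of proof and state of the art}

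For nonrelativistic hard spheres, McLennan \cite{McL} proved that the hydrodynamic series converge. The five branches were analysed further by Ellis and Pinsky \cite{EP}. In the relativistic setting, the structure of $L$ for massive classical particles is due to Dudy\'nski and Ekiel-Je\.zewska \cite{DE}, and convergence for hard interactions to Dudy\'nski \cite{Du}.

Gavassino proved that $L$ has no gap when the cross-section decays like a power \cite{G1}. He also proved, using Kato's theory \cite{Kato}, that a gap always implies convergence, and that a cross-section bounded below gives a gap \cite{G2}. Thus the implications between (a) and (b), and from these to (c), are essentially known. We reprove them because our hypotheses include quantum statistics. The question of when a gapless theory has a convergent expansion is left open in \cite[Section~V]{G2}. Theorem~\ref{thm:1} shows that, under (H1) and (H2), this never happens.

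Divergence has so far been established in relaxation time models, where the gain term has finite rank and the dispersion relation is an explicit integral. See Kurkela and Wiedemann \cite{KW}, Brants \cite{Br}, and Gavassino, Mitra and Singh \cite{GMS}. A model computation in \cite{GMS} already displays the factors $\Gamma(3+\alpha n)$ and $(\omega/k\pm1)^n$, $\omega$ being the frequency.

For the actual $\phi^4$ collision operator, the spectrum was studied numerically in \cite{Mo,OS}. Denicol and Noronha \cite{DN} diagonalized $EL$ for classical statistics. Schlichting and Soudi \cite{SS} recently computed the first coefficients of the sound series with a momentum cutoff, and found numerical evidence that the radius of convergence vanishes as the cutoff is removed. We know of no earlier proof of divergence for a full relativistic collision operator, nor of a determination of the constant in Theorem~\ref{thm:2}.

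The absence of a gap does not by itself give divergence, since slow particles might decouple from the hydrodynamic modes. The gain term has no sign, so cancellations must be excluded at every order. We do this in two stages.

First, we show that the growth of the numbers $a_n$ determines that of the functions $e_n$. This rests on a two-variable form of Wigner's $2n+1$ rule of perturbation theory.

Second, we solve the recursion for $e_n$ in terms of $e_{n+1}$. The operator $L$ is then a small part at high energy plus a part which only involves low energies. Iterating such a splitting is the factorization method of Gualdani, Mischler and Mouhot \cite{GMM}, which Gervais \cite{Ge} used to show that the hydrodynamic eigenfunctions of hard spheres do not depend on the weight of the space. Here the splitting and the weight change at each order. If the $e_n$ grew too slowly, $e_0$ would have to decay at high energy, and no collision invariant does. As in \cite{Ge}, reflection symmetries separate the shear modes from the others.

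\subsection{Outline of the paper}

Section~2 contains weighted estimates on the integral part of $L$, and a coercivity estimate. In Section~3 we construct the series, bound them from above, and compare $a_n$ with $e_n$. Section~4 gives the lower bounds and completes the proofs. The appendix collects the kinematics and identifies the collision invariants.

\subsection{Notations and definitions}

Functions are real valued. We write $r=|p|$, $r_*=|p_*|$ and so on, and $\kappa=1+|c|$. The constants in $\lesssim$ and $\asymp$ may depend on the gas and on fixed parameters, but never on the order $n$. We set
\[
\tau(r)=1/\sigma(1+r).
\]
This function is continuous and nondecreasing, and $\tau(r)/(1+r)^b$ is nonincreasing.

\subsubsection{Function spaces}
The scalar product and the norm of $L^2(\mu\,dp)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|g\|_\pm=\|\tau^{\pm1/2}g\|$. We denote by $[g](r)$ the root mean square of $g$ on the sphere of radius $r$. For a weight $\omega(p)>0$ and $R\ge0$, let
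\[
\tn g_{\omega,R}=\sup_{k\ge1}\Big(\int_{2^k}^{2^{k+1}}\one_{r\ge R}\,[g/\omega](r)^2\,dr\Big)^{1/2}.
\]

\subsubsection{Admissible weights}
Let
\[
u(p,p')=\tfrac12\big(r'-r+|p-p'|\big).
\]
This function satisfies the triangle inequality, and $(r'-r)_+\le u(p,p')\le r'$. A weight $W>0$ is \emph{admissible} if
\[
W(p')\le W(p)\,e^{3u(p,p')/4}\quad\text{for all }p,p'.
\]
Sums of admissible weights are admissible. Since $u(p,0)=0$, they satisfy $W\ge W(0)$.

\section{General properties of the linearized operator}

We write $L=\nu-K$, with
\[
K=2K_2-K_1,\qquad K_1g(p)=\int g_*\,d\pi_p,\qquad K_2g(p)=\int g'\,d\pi_p.
\]
Note that $F\asymp e^{-r}h$ and $\mu\asymp e^{-r}h^2$. Moreover $h\asymp1$ in the regular case, and $h\asymp1+1/r$ in the critical case.

\subsection{Estimates on the decomposition}

Define, for $r\ge2$,
\[
J(r,r')=\begin{cases}\big(1+|r-r'|^{-1/4}\big)e^{-(r'-r)_+/10},&r'\ge1,\\ h(r')\,r'^{3/4},&r'<1.\end{cases}
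\]

\begin{lem}\label{lem:kernel}
For $r\ge2$ and any function $G\ge0$,
\begin{gather}
\nu(p)\asymp1/\tau(r),\qquad \tau(r)\,|K_1g(p)|\lesssim\|g\|_-,\label{eq:K1}\\
\tau(r)\int e^{13r_*/16}G(r')\,d\pi_p\lesssim\frac1r\int_0^\infty J(r,r')G(r')\,dr'.\label{eq:K2}
\end{gather}
For every $p\ne0$, there is a set $\Omega_p$ of collisions on which $r_*,r',r'_*\ge2$ and such that $\pi_p(\Omega_p)\gtrsim1/\tau(r)$. If $B$ is constant, then $r\nu(p)\to2\pi B\int F\,dp/E$.
\end{lem}

\begin{proof}
We use formulas \eqref{eq:pi}--\eqref{eq:u} of the appendix. We have $s\lesssim(1+r)(1+r_*)$, and $s\ge m^2E/E_*$ if $m>0$. Hence (H1) gives
\begin{equation}\label{eq:B}
B\lesssim(1+r)\,\tau(r)^{-1}(1+r_*)^{b+1}.
\end{equation}

\step1{The lower bound}
Let $Q=3(2+m)$, and define $\Omega_p$ by
\[
Q\le r_*\le2Q,\qquad p\cdot p_*\le0,\qquad \tfrac13\le E'/(E+E_*)\le\tfrac23.
\]
On this set $r_*,r',r'_*\ge2$, $s\ge6m^2$ and $E\lesssim s\lesssim1+r$. It follows that $\beta\gtrsim1$ and $B/(hE)\gtrsim\psi(\vartheta)/\tau(r)$. In the critical case with $r\le2$, we use for this that $B\gtrsim\psi$ and $hE\lesssim1$.

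The condition on $E'$ keeps at least a third of the directions $\nn$. As $\psi>0$ almost everywhere, its integral over such sets is bounded below. Thus $\pi_p(\Omega_p)\gtrsim1/\tau(r)$.

\step2{The operator $K_1$}
Let $H$ be the mean of $h'h'_*$ over $\nn$. In the regular case $H\lesssim1$. In the critical case $h'h'_*\lesssim1+1/E'+1/E'_*$, because $E'+E'_*\ge2$. Both energies are uniformly distributed on an interval $[E_-,E_+]$, with $E_+\ge1$ and
\[
E_-=\frac s{4E_+}\ge\tfrac14\min(1,r_*)(1-\cos\angle(p,p_*)).
\]
Therefore
\[
H\lesssim1+\log_+(1/E_-)\lesssim\big(\min(1,r_*)(1-\cos\angle(p,p_*))\big)^{-1/4}.
\]
By \eqref{eq:B} and the Cauchy--Schwarz inequality,
\[
\tau(r)^2|K_1g(p)|^2\lesssim\|g\|_-^2\int\tau(r_*)(1+r_*)^{2b+2}e^{-r_*}H^2\,\frac{dp_*}{E_*^2}\lesssim\|g\|_-^2.
\]
Taking $g=1$ gives $\nu\lesssim1/\tau$.

Fix $r_*$ and a nonzero angle between $p$ and $p_*$. As $r\to\infty$, the quantities $h$, $\beta$ and $H$ tend to $1$. The limit of $r\nu$ for constant $B$ follows from \eqref{eq:pi} by dominated convergence.

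\step3{The operator $K_2$}
By \eqref{eq:min} and \eqref{eq:B}, and since $dE\le dr$, the left side of \eqref{eq:K2} is at most
\[
\frac Cr\int G(r')\Big(\int_{r_*\ge r'-r-m}e^{-r_*/8}\,h_*h'h'_*\min(r_*,r',r'_*)\,dr_*\Big)dr'.
\]
In the regular case the inner integral is $\lesssim\min(1,r')e^{-(r'-r)_+/10}$.

In the critical case $r'_*=r+r_*-r'$. If $r'\ge1$, then $h'\lesssim1$ and
\[
h_*h'_*\min(r_*,r'_*)\lesssim(1+r_*)\Big(1+\frac1{|r-r'|+t}\Big),\qquad t:=r_*-(r'-r)_+\ge0.
\]
Integrating in $t$ gives at most a logarithmic singularity at $r'=r$, which is bounded by $J$. If $r'<1$, then $h'_*\lesssim1$, and the inner integral is $\lesssim h'r'(1+|\log r'|)\lesssim J$.
\end{proof}

\begin{lem}\label{lem:weight}
Let $W$ be admissible, $N\ge0$, $R\ge16N+2$ and $\omega=(1+r)^NW$. Then
\[
\tn{\tau Kg}_{\omega,R}\le\frac{C}{\sqrt{1+N}}\,\tn g_{\omega,R}+C\Big(\tn1_{\omega,R}+\frac{e^{R/2}\tau(R)^{1/2}}{W(0)}\Big)\|g\|_-,
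\]
where $C$ does not depend on $W$, $N$ or $R$.
\end{lem}

\begin{proof}
The bound on $K_1$ follows from \eqref{eq:K1}. In a collision with $r\ge R$, \eqref{eq:u} and $R\ge16N$ give
\[
\frac{\omega(p')}{\omega(p)}\lesssim e^{13r_*/16}\,\Theta(r'),\qquad\Theta(r'):=\min\Big\{1,\Big(\frac{1+r'}{1+r}\Big)^N\Big\}.
\]
For every rotation $O$ we have $K_2g(Op)=\int g(Op')\,d\pi_p$. Take the $L^2$ norm in $O\in SO(3)$, and apply Minkowski's inequality and \eqref{eq:K2}. With $G=[g/\omega]$, this gives
\[
[\tau K_2g/\omega](r)\lesssim\frac1r\int_0^\infty J(r,r')\Theta(r')G(r')\,dr'.
\]
We split the integral into three parts.

On $r'<R$ we have $G\le[g]/W(0)$. By Cauchy--Schwarz, this part of the integral is $\lesssim R^{1/2}e^{R/2}\tau(R)^{1/2}\|g\|_-/W(0)$.

On $r'\ge\max(R,r-1)$, Cauchy--Schwarz on unit intervals gives the bound $C\tn g_{\omega,R}$.

On $R\le r'\le r-1$ we have $J\le2$, and we use Cauchy--Schwarz on dyadic intervals. For the last two intervals we use $\int_0^r\Theta^2\le(1+r)/(2N+1)$. On the others, $\Theta\le(2/3)^N$. This part is thus $\lesssim r^{1/2}(1+N)^{-1/2}\tn g_{\omega,R}$.

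We conclude because $r\ge R\ge1+N$, and $r^{-1/2}$ has bounded $L^2$ norms on dyadic intervals.
\end{proof}

\subsection{Spectral gap properties}

\begin{prop}\label{prop:coer}
If $\|g\|_-<\infty$ and $g\perp\NN$, then $\|g\|_-^2\lesssim D(g)$. The operator $L$ has a spectral gap if and only if $\tau$ is bounded.
\end{prop}

\begin{proof}
Let $\mathcal H_-$ be the Hilbert space with norm $\|\cdot\|_-$.

\step1{Compactness of $\one_{r\ge2}\tau K$ on $\mathcal H_-$}
The pointwise bound \eqref{eq:K1} shows that $\one_{r\ge2}\tau K_1$ is Hilbert--Schmidt. On spherical harmonics of degree $l$, the operator $\one_{r\ge2}\tau K_2$ acts by a radial kernel $k_l(r,r')$. This kernel is obtained by integrating the Legendre polynomial $P_l(\cos\angle(p,p'))$ against $\tau\pi_p$ at fixed $r'$. By \eqref{eq:K2} and \eqref{eq:u},
\[
|k_l(r,r')|\lesssim r^{-1}J(r,r')\,e^{-13(r'-r)_+/16}.
\]
The right side is a Hilbert--Schmidt kernel on $L^2(r^2\mu\tau^{-1}dr)$. Indeed, the integrand in its squared Hilbert--Schmidt norm is
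\[
\lesssim r'^{-2}(1+|r-r'|^{-1/2})e^{-|r-r'|/2}\ \text{ for }r'\ge1,\qquad\lesssim e^{-r}r'^{-1/2}\ \text{ for }r'<1.
\]
Collisions with $p'$ parallel to $p$ have measure zero, and $P_l\to0$ on $(-1,1)$. Hence $k_l\to0$ almost everywhere. By dominated convergence the Hilbert--Schmidt norms tend to zero, which proves compactness.

\step2{Coercivity}
Cauchy--Schwarz gives $|\nu g-Kg|^2\le\nu\int|\Delta g|^2d\pi_p$, so that
\[
\|\one_{r\ge2}\,g\|_-\lesssim D(g)^{1/2}+\|\one_{r\ge2}\,\tau Kg\|_-.
\]
For $r\le2$, integrate $g^2\le4(|\Delta g|^2+g_*^2+g'^2+g_*'^2)$ over $\Omega_p$. By the symmetries of $\Sigma$,
\[
\|\one_{r\le2}\,g\|_-^2\lesssim D(g)+\|\one_{r\ge2}\,g\|_-^2.
\]
Suppose that $g_k\perp\NN$, $\|g_k\|_-=1$ and $D(g_k)\to0$. A subsequence has a weak limit $g\perp\NN$ in $\mathcal H_-$. The form $D$ is convex, and lower semicontinuous by Fatou's lemma, so $D(g)=0$. Lemma~\ref{lem:inv} gives $g=0$. Step~1 and the two inequalities above then give $\|g_k\|_-\to0$, a contradiction.

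\step3{The gap}
If $\tau$ is bounded, Step~2 gives a gap. On the other hand, there are bounded functions $g\neq0$, orthogonal to $\NN$ and supported in $R\le r\le2R$. They satisfy $D(g)\le4\langle\nu g,g\rangle\lesssim\|g\|^2/\tau(R)$. So there is no gap if $\tau$ is unbounded.
\end{proof}

Let $\mathcal E=\{g\in\mathcal H_-:D(g)<\infty\}$. For $g\in\mathcal E$, the equation $Lg=f$ means that $D(g,\tilde g)=\langle f,\tilde g\rangle$ for all $\tilde g\in\mathcal E$. If $\|f\|_+<\infty$ and $\Pi f=0$, the Lax--Milgram theorem gives a unique solution with $\Pi g=0$, and
\begin{equation}\label{eq:LM}
\|g\|_-\lesssim D(g)^{1/2}\lesssim\|f\|_+.
\end{equation}
Testing against bounded functions with compact support in $\{r\ge2\}$ shows that $\nu g-Kg=f$ almost everywhere on this set.

\section{The formal eigenproblem}

At order $n\ge1$, equation \eqref{eq:eig} reads
\begin{equation}\label{eq:rec}
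Le_n=f_n:=(V-c)e_{n-1}-\sum_{j=2}^na_je_{n-j}.
\end{equation}
We look for $e_n\in\mathcal E$ with $\|e_n\|_+<\infty$. The operators $L$, $V$ and $\Pi$ preserve parities in $p_2$ and $p_3$. Among the elements of $\NN$ with the parities of $e_0$, the eigenvalue $c$ of $\Pi V$ is simple.

We have $\Pi f_1=0$. Suppose that $f_n$ is known, with $\Pi f_n=0$ and $\|f_n\|_+<\infty$. Then \eqref{eq:rec} determines $(1-\Pi)e_n$. The next condition $\Pi f_{n+1}=0$ is
\[
(\Pi V-c)\Pi e_n=-\Pi V(1-\Pi)e_n+\sum_{j=2}^na_j\Pi e_{n+1-j}+a_{n+1}e_0.
\]
Its component along $e_0$ determines $a_{n+1}$, and the other components determine $\Pi e_n\perp e_0$. With \eqref{eq:LM}, we obtain
\begin{gather}
a_{n+1}=\langle Ve_n,e_0\rangle,\qquad|a_{n+1}|\le\|e_n\|,\label{eq:an}\\
\|e_n\|_-\lesssim D(e_n)^{1/2}+\sum_{j=2}^n|a_j|\,\|e_{n+1-j}\|_-,\qquad D(e_n)^{1/2}\lesssim\|f_n\|_+.\label{eq:low}
\end{gather}
To continue the construction we need $\|e_n\|_+<\infty$. This is part of Proposition~\ref{prop:forward} below.

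\subsection{Weights and upper bounds}

When (P) is assumed, we replace $\tau$ by $(1+r)^\alpha/\gamma$. By \eqref{eq:K1} this function is equivalent to the previous one, so $\alpha\le b$ and Section~2 still applies. We then have $\nu\tau\to1$. Define
\[
T_n(\theta)=\sup_{r\ge0}\tau(r)^ne^{-\theta r},\qquad T_n=T_n(1/2),\qquad M_n=T_n(1).
\]
Under (P), for $\alpha n\ge\theta$,
\begin{equation}\label{eq:TP}
T_n(\theta)=e^\theta\gamma^{-n}\big(\alpha n/(e\theta)\big)^{\alpha n}.
\end{equation}
Given $\theta\in[1/4,1/2)$ and $\eta\in[0,1/2]$, let $x=p_1/r$ and
\[
\varphi_\eta(p)=\max\{|x-c|,\kappa-\eta\},\qquad\varphi_\eta(0)=\kappa,\qquad\Phi=\varphi_\eta\tau.
\]
The weight used at order $n$, and an associated number, are
\[
W_n(p)=\sup_{p'}\Phi(p')^ne^{-\theta u(p,p')},\qquad t_n=(\kappa-\eta)^nT_n(\theta).
\]

\begin{lem}\label{lem:W}
\textup{(1)} For fixed $\theta>0$ and $n\ge1$,
\[
T_i(\theta)T_j(\theta)\le T_{i+j}(\theta),\qquad T_n(\theta)\asymp\tau(n)T_{n-1}(\theta),\qquad T_n(\theta)^{1/n}\asymp\tau(n).
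\]
\textup{(2)} The weight $W_n$ is admissible, $W_n(0)=\kappa^nT_n(\theta)$ and $W_n(p)\le W_n(0)e^{\theta r}$. Moreover
\begin{gather*}
\Phi W_{n-1}\le W_n,\qquad\tau(n)W_{n-1}\lesssim W_n,\\
t_{j-1}W_{n+1-j}\lesssim\frac{\tau(j)}{\tau(n)}\,W_n\qquad(2\le j\le n).
\end{gather*}
\textup{(3)} We have $W_n=\Phi^n$ on $\{r\ge\max(2,\Lambda n)\}$ in the following two cases:
\begin{itemize}
\item $\eta=0$ and $\Lambda\ge b/\theta$;
\item \textup{(P)} holds, $\eta$ is small and $\Lambda\ge(\alpha+C\sqrt\eta)/\theta$, where $C$ is an absolute constant.
\end{itemize}
\end{lem}

\begin{proof}
(1) For the first inequality, evaluate at the sum of two maximizers. A maximizer $r_n$ for $T_n(\theta)$ satisfies $r_n\le bn/\theta$ and $\tau(r_n)\ge e^{-\theta}\tau(n)$, so $\tau(r_n)\asymp\tau(n)$. The other claims follow, using $\tau(r_{n-1})T_{n-1}(\theta)\le T_n(\theta)\le\tau(r_n)T_{n-1}(\theta)$.

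(2) The first three claims follow from the triangle inequality for $u$ and from $u(0,p)=r$.

Let $n\ge2$, and let $\bar p$ be a maximizer for $W_{n-1}(p)$. Then $W_n(p)\ge\Phi(\bar p)W_{n-1}(p)$. Comparing $\bar p$ with $p$ gives $\Phi(\bar p)\ge\Phi(p)$. Comparing it with the point at distance $n$ beyond $p$ on the same ray gives $\Phi(\bar p)\gtrsim\tau(n)$. The case $n=1$ is immediate.

Moving a maximizer for $W_j(p)$ outwards along its ray by the distance $r_i$ shows that $t_iW_j\le W_{i+j}$. Hence
\[
t_{j-1}W_{n+1-j}\lesssim\tau(j)\,t_{j-2}W_{n+1-j}\le\tau(j)W_{n-1}\lesssim\frac{\tau(j)}{\tau(n)}W_n.
\]

(3) We must show that $n\log(\Phi(p')/\Phi(p))\le\theta u$, where $u=u(p,p')$. If $\eta=0$, the logarithm is at most $b(r'-r)_+/r\le bu/r$.

In the second case, $\varphi_\eta$ only varies where $|x|>1-\eta$. There the spherical gradient of $x$ is at most $\sqrt{2\eta}$. The unit vectors of $p$ and $p'$ differ by at most $2|p-p'|/r$. With $d=r'-r$ we have $|p-p'|=2u-d$, so
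\[
\log\frac{\Phi(p')}{\Phi(p)}\le\frac{\alpha d}{1+r}+C'\sqrt\eta\;\frac{2u-d}r.
\]
If $d\le0$, the terms in $d$ have a nonpositive sum for small $\eta$, since $r\ge2$. If $d\ge0$, then $d\le u$. In both cases the right side is at most $(\alpha+2C'\sqrt\eta)u/r$.
\end{proof}

\begin{prop}\label{prop:forward}
The series \eqref{eq:series} exist to all orders. Fix $\theta$ and $\eta$, then $N$ large and $R\ge16N+2$, and put
\[
Z_n=\tn{e_n}_{(1+r)^NW_n,R}+\frac{\|e_n\|_-}{W_n(0)},\qquad A_j=\frac{|a_j|}{t_{j-1}}.
\]
Then $\|e_n\|_+\lesssim W_n(0)Z_n<\infty$, and for $n\ge1$
\begin{equation}\label{eq:Z}
Z_n\le\Big(k+\frac C{\tau(n)}\Big)Z_{n-1}+C\sum_{j=2}^n\frac{\tau(j)}{\tau(n)}A_j\,(Z_{n-j}+Z_{n+1-j}).
\end{equation}
Under \textup{(P)}, the constant $k$ can be made arbitrarily close to $1$ by taking $N$ and $R$ large.
\end{prop}

\begin{proof}
The bound on $\|e_n\|_+$ follows from $W_n\le W_n(0)e^{\theta r}$ and $\theta<1/2$. Clearly $Z_0<\infty$. Suppose that $Z_0,\dots,Z_{n-1}$ are finite. Then $\|f_n\|_+<\infty$, so $e_n$ is defined. By \eqref{eq:low} and Lemma~\ref{lem:W}(2) at $p=0$,
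\[
\frac{\|e_n\|_-}{W_n(0)}\lesssim\frac{Z_{n-1}}{\tau(n)}+\sum_{j=2}^n\frac{\tau(j)}{\tau(n)}A_j\,(Z_{n-j}+Z_{n+1-j}).
\]
On $\{r\ge R\}$ we have $e_n=\nu^{-1}(Ke_n+f_n)$. Apply Lemma~\ref{lem:weight} with $W=W_n+\eps e^{5r/8}$. For this weight the norm of $e_n$ is finite, because $\|e_n\|_-<\infty$. For $N$ large, the first term of that lemma can therefore be absorbed. Letting $\eps\to0$ gives, with $\omega=(1+r)^NW_n$,
\[
\big(1-C(1+N)^{-1/2}\big)\tn{e_n}_{\omega,R}\le\tn{f_n/\nu}_{\omega,R}+C_R\frac{\|e_n\|_-}{W_n(0)}.
\]
Since $1/\nu\lesssim\Phi$ and $\Phi W_{i-1}\le W_i$, Lemma~\ref{lem:W}(2) also gives
\[
\tn{f_n/\nu}_{\omega,R}\le\Big(\sup_{r\ge R}\frac{|v_1-c|}{\nu\Phi}\Big)Z_{n-1}+C\sum_{j=2}^n\frac{\tau(j)}{\tau(n)}A_jZ_{n-j}.
\]
These three inequalities prove \eqref{eq:Z}. Finally $|v_1-c|\le\varphi_\eta+1-r/E$, so under (P) the supremum tends to $1$ as $R\to\infty$.
\end{proof}

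Take in particular $\theta=1/4$ and $\eta=0$. Then $t_j=W_j(0)$, and \eqref{eq:an} gives $A_j\lesssim Z_{j-1}$. Hence
\[
Z_n\le C\sum_{i=0}^{n-1}Z_iZ_{n-1-i}+C\sum_{i=1}^{n-1}Z_iZ_{n-i}.
\]
For $n\ge1$, the $Z_n$ are thus bounded by the Taylor coefficients of the solution of $Y=Cz(Z_0+Y)^2+CY^2$ with $Y(0)=0$. This solution is analytic near $z=0$, so $Z_n$ grows at most geometrically. By Lemma~\ref{lem:W}, there are $\rho_0$ and $N$ such that
\begin{equation}\label{eq:crude}
|a_{n+1}|\le\|e_n\|\lesssim(\rho_0\tau(n))^n,\qquad\tn{e_n}_{(1+r)^N\tau^n,\,4bn}\lesssim\rho_0^n.
\end{equation}
The region $4bn\le r\le R$, which $Z_n$ controls only in $L^2$, is nonempty for finitely many $n$ and only affects the constant.

\subsection{Comparison of eigenvalues and eigenfunctions}

From now on we assume that $\tau(r)\to\infty$.

\begin{prop}\label{prop:gram}
We have
\[
\rho_*:=\limsup_{n\to\infty}\Big(\frac{|a_n|}{M_n}\Big)^{1/n}=\limsup_{n\to\infty}\Big(\frac{\|e_n\|}{T_n}\Big)^{1/n}<\infty.
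\]
\end{prop}

\begin{proof}
Call the two upper limits $\rho_a$ and $\rho_e$. They are finite by \eqref{eq:crude}. We shall use $M_{i+j}\le T_iT_j$, and the following consequence of Lemma~\ref{lem:W}(1):
\begin{equation}\label{eq:TT}
T_iT_{n-i}\lesssim\tau(i)T_{n-1}\lesssim\frac{\tau(i)}{\tau(n)}T_n\qquad(1\le i\le n).
\end{equation}

\step1{An identity}
As formal series in $z$ and $w$, \eqref{eq:eig} gives
\[
D(e(z),e(w))=z\langle Ve(z),e(w)\rangle-\lambda(z)\langle e(z),e(w)\rangle.
\]
The same holds with $z$ and $w$ exchanged. Eliminating the term in $V$, we find
\[
D(e(z),e(w))=\frac{z\lambda(w)-w\lambda(z)}{w-z}\,\langle e(z),e(w)\rangle.
\]
The quotient equals $\sum_{i,j\ge1}a_{i+j}z^iw^j$. Therefore
\begin{equation}\label{eq:gram}
D(e_n,e_l)=\sum_{i=1}^n\sum_{j=1}^la_{i+j}\langle e_{n-i},e_{l-j}\rangle.
\end{equation}

\step2{The inequality $\rho_e\le\rho_a$}
Let $\rho'>\rho>\rho_a$. Then $|a_{i+j}|\lesssim\rho^{i+j}T_iT_j$. Using \eqref{eq:gram} with $l=n$, and then \eqref{eq:low}, we get
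\[
\|e_n\|_-\lesssim\sum_{i=1}^n\rho^iT_i\|e_{n-i}\|.
\]
For $\Lambda\ge4b$, \eqref{eq:crude} gives $\|\one_{r\ge\Lambda n}e_n\|\lesssim\rho_0^nT_n(1/4)e^{-\Lambda n/8}$. Since $T_n(1/4)\le C^nT_n$, this is $\lesssim\rho^nT_n$ once $\Lambda$ is large. On the remaining region,
\[
\|\one_{r\le\Lambda n}e_n\|\lesssim\tau(n)^{1/2}\|e_n\|_-.
\]
By \eqref{eq:TT}, the numbers $Y_n=\|e_n\|/(\rho'^nT_n)$ satisfy
\[
Y_n\lesssim1+\tau(n)^{-1/2}\Big(\sum_{i\ge1}\tau(i)(\rho/\rho')^i\Big)\max_{i<n}Y_i.
\]
The sum converges and $\tau(n)\to\infty$, so $Y_n$ is bounded.

\step3{The inequality $\rho_a\le\rho_e$}
Let $\rho'>\rho>\rho_e$ and $l\in\{n,n+1\}$. Then $T_nT_l\lesssim M_{n+l}$, because $T_n^2=M_{2n}$. Since $e_i\perp e_0$ for $i\ge1$, \eqref{eq:gram} can be written
\[
a_{n+l}=\langle f_n,e_l\rangle-\sum_{i=1}^{n-1}\sum_{j=1}^{l-1}a_{i+j}\langle e_{n-i},e_{l-j}\rangle.
\]
By \eqref{eq:an}, $\|f_n\|\lesssim n\rho^nT_n$. The first term is thus $\lesssim\rho'^{\,n+l}M_{n+l}$. Put $Y_i=|a_i|/(\rho'^iM_i)$ and apply \eqref{eq:TT} to each of the two sums. This gives
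\[
Y_{n+l}\lesssim1+\tau(n)^{-2}\max_{i<n+l}Y_i,
\]
and these numbers are again bounded.
\end{proof}

\begin{prop}\label{prop:sharp}
Assume \textup{(P)}. Then $\rho_*\le\kappa$. Moreover, let $\Lambda>2\alpha$, let $\eta$ be small enough depending on $\Lambda$, and let $\delta>0$. Then for some $N$
\begin{equation}\label{eq:sharp}
\tn{e_n}_{(1+r)^N(\varphi_\eta\tau)^n,\,\Lambda n}\lesssim(1+\delta)^n.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:TP}, $\limsup A_j^{1/j}=\rho_*\theta^\alpha/(\kappa-\eta)$. If $\rho$ exceeds both this number and $k$, then \eqref{eq:Z} gives
\[
Z_n\rho^{-n}\le\big(k/\rho+C/\tau(n)\big)\max_{i<n}Z_i\rho^{-i}.
\]
Hence $Z_n\lesssim\rho^n$.

Take first $\eta=0$. As $\|e_n\|\lesssim\kappa^nT_n(\theta)Z_n$, Proposition~\ref{prop:gram} yields
\[
\rho_*\le\max\big\{\kappa k(2\theta)^{-\alpha},\ 2^{-\alpha}\rho_*\big\}.
\]
Since $\rho_*$ is finite, letting $k\to1$ and $\theta\to1/2$ gives $\rho_*\le\kappa$.

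For small $\eta$ we now have $\rho_*\theta^\alpha/(\kappa-\eta)<1$. So $Z_n\lesssim(1+\delta)^n$ when $N$ and $R$ are large. Choosing $\theta$ close to $1/2$, we deduce \eqref{eq:sharp} from Lemma~\ref{lem:W}(3).
\end{proof}

\section{Divergence of the series}

\begin{prop}\label{prop:back}
Suppose that $\tau(r)\to\infty$. Then $\rho_*>0$. If \textup{(P)} holds, then $\rho_*\ge\kappa$.
\end{prop}

\begin{proof}
We argue by contradiction, in two cases treated together:
\[
\text{(I) }\ \rho_*=0;\qquad\qquad\text{(II) \ (P) holds and }\rho_*<\kappa.
\]
Choose $\varsigma=\pm1$ with $\varsigma c=-|c|$, and let $\ell(p)=r-\varsigma p_1\ge0$. We use parameters $\eta,\delta\in(0,1/2]$, $N_0\ge0$, $R_0\ge16N_0+2$ and $\Lambda$. We require $\Lambda\ge4b$ in case (I) and $\Lambda>2\alpha$ in case (II). For $\eps>0$, define
\begin{gather*}
\mathcal C=\{\ell\le\eta r\},\qquad R_n=R_0+\Lambda n,\qquad\chi=e^{\ell/20}\big(1+\eps e^{r/20}\big),\\
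X_n=\tn{e_n}_{\tau^{n-1}\chi,\,R_n}.
\end{gather*}
We shall bound $X_0$ independently of $\eps$, and then show that this is impossible.

\step1{The backward recursion}
On the cone $\mathcal C$ we have $\varsigma x\ge1-\eta$. For $R_0$ large, it follows that $|v_1-c|\ge(\kappa-\eta)/(1+\delta)$ on $\mathcal C\cap\{r\ge R_0\}$. On this set we use \eqref{eq:rec} in the form
\begin{equation}\label{eq:backeq}
(v_1-c)e_n=\nu e_{n+1}-Ke_{n+1}+\sum_{j=2}^{n+1}a_je_{n+1-j}.
\end{equation}
Let $N_n=0$ in case (I), and $N_n=\min(\alpha n,N_0)$ in case (II). Put
\[
W=\frac{\tau(\bar r)^n}{(1+\bar r)^{N_n}}\,\chi,\qquad\bar r=\max(r,R_n).
\]
The first factor is nondecreasing in $r$, with logarithmic derivative at most $1/2$. Also $\ell(p')-\ell(p)\le2u(p,p')$ and $r'-r\le u(p,p')$. As $1/2+3/20\le3/4$, the weight $W$ is admissible.

On $\{r\ge R_n\}$, the weight $\omega=(1+r)^{N_n}W$ equals $\tau^n\chi$. Since $[e^{-\ell/20}](r)^2\le5/r$, we have
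\[
\tn1_{\omega,R_n}\lesssim\tau(R_n)^{-n},\qquad W(0)\ge\tau(R_n)^n(1+R_n)^{-N_0}.
\]
Separating the region $R_n\le r\le R_{n+1}$, we also have
\[
\tn{e_{n+1}}_{\omega,R_n}\le X_{n+1}+Ce^{R_{n+1}/2}\tau(R_n)^{-n}\|e_{n+1}\|.
\]
We now estimate \eqref{eq:backeq} with Lemma~\ref{lem:weight}, and obtain for $n\ge0$
\begin{equation}\label{eq:X}
X_n\le k_nX_{n+1}+3\sum_{j=2}^{n+1}\frac{|a_j|}{\tau(R_n)^{j-1}}X_{n+1-j}+I_n+I'_n,
\end{equation}
where
\begin{align*}
k_n&=\frac{1+\delta}{\kappa-\eta}\Big(\sup_{r\ge R_0}\nu\tau+\frac C{\sqrt{1+N_n}}\Big),\\
I_n&=C'(1+n)^{C'}e^{\Lambda n/2}\tau(\Lambda n)^{-n}\|e_{n+1}\|,\\
I'_n&=\tn{\one_{\mathcal C^c}\,e_n}_{\tau^{n-1}e^{\ell/20},\,R_n}.
\end{align*}
The constant $C'$ depends on the parameters, but not on $\eps$. We have $k_n\le k_*$, where $k_*$ depends only on the gas.

\step2{A priori bounds}
Let $\rho_1=\rho_0$ in case (I), and $\rho_1=(1+\delta)(\kappa-\eta)$ in case (II). We claim that, uniformly in $\eps$,
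\begin{equation}\label{eq:apriori}
I'_n+\eps X_n\lesssim\big(\rho_1e^{-\eta\Lambda/40}\big)^n,
\end{equation}
provided $\eta$ is small in case (II).

Both terms are bounded by norms with a weight $\tau^{n-1}e^{\xi}$. For the first, $\xi=\ell/20$ and we are outside $\mathcal C$. For the second, $\xi=r/20$. In both situations $\xi\ge\eta r/20$. In case (I) the claim follows from \eqref{eq:crude}, since
\[
(1+r)^N\tau(r)e^{-\eta r/20}\lesssim e^{-\eta\Lambda n/40}\quad\text{for }r\ge\Lambda n.
\]
In case (II), either $\varphi_\eta=\kappa-\eta$ or $\xi\ge r/20$. Indeed, outside $\mathcal C$ the inequality $\varphi_\eta>\kappa-\eta$ forces $\varsigma x<-1+\eta$, hence $\ell\ge r$. For small $\eta$ and $r\ge2\alpha n$ we also have
\[
\big(\kappa/(\kappa-\eta)\big)^n\le e^{2\eta n}\le e^{(1-\eta)r/20}.
\]
Therefore $\varphi_\eta^ne^{-\xi}\le(\kappa-\eta)^ne^{-\eta r/20}$, and the claim follows from \eqref{eq:sharp}.

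\step3{Choice of the parameters}
We choose them, together with $\varrho>0$ and an integer $n_0$, so that for all large $R_0$
\begin{equation}\label{eq:par}
\begin{gathered}
\rho_1e^{-\eta\Lambda/40}\le\varrho,\qquad k_n\varrho\le1-\delta\quad(n\ge n_0),\\
\rho_2:=\limsup_{n\to\infty}\frac{e^{\Lambda/2}\|e_n\|^{1/n}}{\tau(\Lambda n)}<\varrho.
\end{gathered}
\end{equation}

In case (I), $\rho_2=0$ for every $\Lambda$, by Proposition~\ref{prop:gram}. We take $\eta=\delta=1/2$, $N_0=n_0=0$, $\varrho=1/(2k_*)$, and then $\Lambda$ large.

In case (II), \eqref{eq:TP} gives $\rho_2=\rho_*e^{\Lambda/2-\alpha}(2\alpha/\Lambda)^\alpha$. Fix $\Lambda$ so close to $2\alpha$ that $\rho_2<\kappa$. Next fix $\eta$ so small that $\rho_2<\kappa-\eta$ and Step~2 applies. Set
\[
\varrho=(\kappa-\eta)(1-\delta)(1+\delta)^{-3}.
\]
For $\delta$ small, the conditions on $\rho_1$ and $\rho_2$ hold. As $\nu\tau\to1$, we have $k_n\le(1+\delta)^3/(\kappa-\eta)$ when $N_0$ and $R_0$ are large and $n\ge n_0:=\lceil N_0/\alpha\rceil$. This gives the remaining condition.

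\step4{The bound on $X_0$}
Choose $q\in(0,1]$ with $k_*\varrho q\le1-\delta$, and set
\[
S=\sup_{n\ge0}\frac{X_n}{\varrho^nq^{\min(n,n_0)}}.
\]
By \eqref{eq:apriori} and \eqref{eq:par}, $S$ is finite for each $\eps>0$, and $I_n+I'_n\lesssim\varrho^n$ uniformly in $\eps$. Using \eqref{eq:an}, and $R_n\ge R_{j-1}$ for $j\le n+1$, we deduce from \eqref{eq:X} that
\[
S\le\Big(1-\delta+3q^{-n_0}\sum_{i\ge1}\frac{\|e_i\|}{(\varrho\,\tau(R_0+\Lambda i))^i}\Big)S+C'',
\]
where $C''$ does not depend on $\eps$. The series converges even for $R_0=0$, since $\rho_2<\varrho$. As $\tau\to\infty$, its sum tends to zero when $R_0\to\infty$. We fix $R_0$ so large that the bracket is at most $1-\delta/2$. Then $X_0\le S\le2C''/\delta$. Letting $\eps\to0$, we get
\begin{equation}\label{eq:final}
\sup_{2^k\ge R_0}\int_{2^k}^{2^{k+1}}\tau(r)^2\,[e_0e^{-\ell/20}](r)^2\,dr<\infty.
\end{equation}

\step5{The contradiction}
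Write $e_0=\mathsf a+\mathsf bE+\mathbf w\cdot p$. On the sphere of radius $r$, use as coordinates $\ell$ and the azimuth $\phi$ around the first axis. The normalized surface measure is $d\ell\,d\phi/(4\pi r)$, and
\[
e_0=\mathsf a+\mathsf bE+\varsigma\mathbf w_1(r-\ell)+\mathbf w_\perp\cdot p_\perp,\qquad|p_\perp|^2=\ell(2r-\ell).
\]
The mean of $e_0^2$ over $\ell\in[0,1]$ and $\phi$ is bounded below for large $r$. Indeed, it is at least $\mathbf w_1^2/12$. It tends to infinity if $\mathbf w_\perp\ne0$. If $\mathbf w=0$, it equals $(\mathsf a+\mathsf bE)^2$ with $(\mathsf a,\mathsf b)\ne0$.

Hence $[e_0e^{-\ell/20}](r)^2\gtrsim1/r$ for large $r$. The integral in \eqref{eq:final} is then $\gtrsim\tau(2^k)^2$, which is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The series exist by Proposition~\ref{prop:forward}. Statement (b) means that $\tau$ is bounded, which is equivalent to (a) by Proposition~\ref{prop:coer}. It implies (c) by \eqref{eq:crude}, and (c) implies (d).

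If (b) fails, Propositions~\ref{prop:gram} and~\ref{prop:back} give $0<\rho_*<\infty$ for every mode. Since $M_n^{1/n}\asymp\tau(n)\asymp1/\sigma(n)$, this is point~(2). It shows that $|a_n|^{1/n}$ is unbounded, so (d) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Propositions~\ref{prop:sharp} and~\ref{prop:back} give $\rho_*=\kappa$. By \eqref{eq:TP} and Stirling's formula, $M_n^{1/n}\sim\Gamma(1+\alpha n)^{1/n}/\gamma$. The case of constant $B$ is the last statement of Lemma~\ref{lem:kernel}.
\end{proof}

\appendix
\section{}

\subsection{Kinematics}
Let $P=p+p_*$ and $\beta=(1-4m^2/s)^{1/2}$. Let $\nn\in\mathbb S^2$ be the direction of $p'$ in the centre of momentum frame. The standard two-body phase space formula gives
\begin{equation}\label{eq:pi}
d\pi_p=\frac{F_*\,dp_*}{hEE_*}\,B\,h'h'_*\,\frac\beta2\,d\nn,\qquad E'=\frac{E+E_*+\beta P\cdot\nn}2.
\end{equation}
For fixed $p$ and $p_*$, the image of $\frac\beta2d\nn$ under $E'$ is $2\pi|P|^{-1}dE'$, on an interval centred at $(E+E_*)/2$. The image of $dp_*/E_*$ under $(E_*,|P|)$ is $2\pi r^{-1}|P|\,d|P|\,dE_*$.

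By the triangle inequality, $|P|$ lies in both $[|r-r_*|,r+r_*]$ and $[|r'-r'_*|,r'+r'_*]$. Integrating over $|P|$, we see that the image of $\frac\beta2d\nn\,dp_*/E_*$ under $(E_*,E')$ is at most
\begin{equation}\label{eq:min}
\frac{8\pi^2}r\min(r,r_*,r',r'_*)\,dE_*\,dE'.
\end{equation}
Finally, in a collision $|p-p'|\le r_*+r'_*$ and $r'-r\le r_*-r'_*+2m$. Hence
\begin{equation}\label{eq:u}
(r'-r)_+\le u(p,p')\le r_*+m.
\end{equation}

\subsection{Collision invariants}
The next lemma is classical for $m>0$ \cite{CK}. We include a proof that also covers $m=0$; it follows the differential method used in \cite{Sp}.

\begin{lem}\label{lem:inv}
If $g\in L^2_{\rm loc}(\R^3\setminus\{0\})$ and $D(g)=0$, then $g\in\NN$.
\end{lem}

\begin{proof}
Since $B>0$ almost everywhere, $g(p)+g(p_*)$ agrees almost everywhere with a function of $(p+p_*,E+E_*)$. For each $\mathbf a\in\R^3$, the flow of the smooth vector field $(\mathbf a\times(v-v_*))\cdot(\nabla_p-\nabla_{p_*})$ preserves these quantities. In the sense of distributions on $(\R^3\setminus\{0\})^2$, we thus have
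\[
(v-v_*)\times(\nabla g(p)-\nabla g(p_*))=0.
\]
Test this identity in $p_*$ against a function of integral zero, and call $\bar v$ the integral of that function against $v_*$. We find that $\bar v\times\nabla g(p)$ is an affine function of $v$. The vector $\bar v$ is arbitrary, so $\nabla g=Av+\mathbf w$ for a constant matrix $A$ and a constant vector $\mathbf w$.

Then $(v-v_*)\times A(v-v_*)=0$. The differences $v-v_*$ fill a neighbourhood of $0$, so $A$ is scalar. As $v=\nabla E$, we obtain $g\in\NN$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} R.~Brants. New insights into the analytic structure of correlation functions via kinetic theory. \emph{Phys. Rev. D} 110:116027, 2024.

\bibitem{CK} C.~Cercignani and G.~M. Kremer. On relativistic collisional invariants. \emph{J. Stat. Phys.} 96:439--445, 1999.

\bibitem{DN} G.~S. Denicol and J.~Noronha. Exact results for the Boltzmann collision operator in $\lambda\phi^4$ theory. arXiv:2209.10370; \emph{Phys. Lett. B} 850:138487, 2024.

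\bibitem{Du} M.~Dudy\'nski. On the linearized relativistic Boltzmann equation. II. Existence of hydrodynamics. \emph{J. Stat. Phys.} 57:199--245, 1989.

\bibitem{DE} M.~Dudy\'nski and M.~L. Ekiel-Je\.zewska. On the linearized relativistic Boltzmann equation. I. Existence of solutions. \emph{Comm. Math. Phys.} 115:607--629, 1988.

\bibitem{EP} R.~Ellis and M.~Pinsky. The first and second fluid approximations to the linearized Boltzmann equation. \emph{J. Math. Pures Appl.} 54:125--156, 1975.

\bibitem{G1} L.~Gavassino. Gapless non-hydrodynamic modes in relativistic kinetic theory. \emph{Phys. Rev. Research} 6:L042043, 2024.

\bibitem{G2} L.~Gavassino. Convergence of the hydrodynamic gradient expansion in relativistic kinetic theory. arXiv:2408.14316, 2024.

\bibitem{GMS} L.~Gavassino, S.~Mitra and R.~Singh. Hydrodynamics without a relaxation gap: memory effects, nonlocality, and superdiffusion. arXiv:2606.01805, 2026.

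\bibitem{Ge} P.~Gervais. Spectral study of the linearized Boltzmann operator in $L^2$ spaces with polynomial and Gaussian weights. arXiv:2010.10339, 2020.

\bibitem{GMM} M.~P. Gualdani, S.~Mischler and C.~Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} 153, 2017.

\bibitem{Kato} T.~Kato. \emph{Perturbation theory for linear operators}. Springer, 1966.

\bibitem{KW} A.~Kurkela and U.~A. Wiedemann. Analytic structure of nonhydrodynamic modes in kinetic theory. \emph{Eur. Phys. J. C} 79:776, 2019.

\bibitem{McL} J.~A. McLennan. Convergence of the Chapman--Enskog expansion for the linearized Boltzmann equation. \emph{Phys. Fluids} 8:1580, 1965.

\bibitem{Mo} G.~D. Moore. Stress-stress correlator in $\phi^4$ theory: poles or a cut? \emph{JHEP} 05:084, 2018.

\bibitem{OS} S.~Ochsenfeld and S.~Schlichting. Hydrodynamic and non-hydrodynamic excitations in kinetic theory: a numerical analysis in scalar field theory. \emph{JHEP} 09:186, 2023.

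\bibitem{SS} S.~Schlichting and I.~Soudi. Hydrodynamics for weakly coupled non-abelian gauge theories: spectrum of the collision operator, dispersion relation and non-hydrodynamic modes. arXiv:2612.15192, 2026.

\bibitem{Sp} H.~Spohn. Collisional invariants for the phonon Boltzmann equation. \emph{J. Stat. Phys.} 124:1131--1135, 2006.

\end{thebibliography}
\end{document}
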